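\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\GeV}{\,\mathrm{GeV}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{\textbf{A Causal Approach to the Quantum Gravity Scale of Gravitational Waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum spacetime may disperse gravitational waves through a term $\omega^4/M_{QG}^2$. We study graviton emission by cosmic rays in a general stable and causal vacuum of this kind, and derive lower bounds on the rate that involve only low-energy coefficients. One of them is of first order in $1/M_{QG}^2$, whereas the usual Cherenkov rate is of second order. With GW170817 and the Fly's Eye event we obtain $M_{QG}>4\times10^{16}\GeV$ for any primary up to iron, provided that the effective description holds up to $10^6\GeV$. The previous limit for such primaries is ten times lower and extrapolates the dispersion law to $6\times10^8\GeV$.
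\end{abstract}

\newpage

\section{\textit{Introduction}}

In General Relativity (GR), gravitational waves (GWs) of all frequencies travel at the speed of light. Their detection \cite{ligo} allows this prediction to be tested, and with it the idea that a quantum spacetime behaves as a dispersive medium \cite{myw}. Starting from a granular spacetime, Ennadifi \cite{enn} proposed the graviton dispersion relation
\begin{equation}
\omega^2\simeq k^2+m_g^2-\frac{\omega^4}{M_{QG}^2}
\label{mdr}
\end{equation}
and estimated $M_{QG}\sim10^6\GeV$ from GW150914.\footnote{We do not reproduce this number. The formula $M_{QG}\simeq\omega\sqrt{d/\delta t}$ of \cite{enn}, with a frequency of $100$ Hz, $d=10^9$ ly and $\delta t=0.4$ s, gives about $10^{-4}$ eV.} The waveforms of the GWTC-4.0 catalog give $M_{QG}>0.04$ eV \cite{gwtc,araujo}. Much stronger limits follow from the gravitational Cherenkov radiation that cosmic rays would emit \cite{caves,mn,ems}. The best one known to us that allows for a composite, heavy primary is $M_{QG}>4\times10^{15}\GeV$, due to Kosteleck\'y and Tasson \cite{kt}.\footnote{Their limit is $\bar s^{(6)}_{00}<2\times10^{-31}\GeV^{-2}$, and $M_{QG}^{-2}=\bar s^{(6)}_{00}/\sqrt{4\pi}$.} Other analyses treat the whole cosmic ray as one point particle \cite{ky,artola}, and in this way Ref.~\cite{ky} reaches $5\times10^{18}\GeV$. These Cherenkov limits use the dispersion law at graviton energies of $10^8$ to $10^{11}\GeV$. An effective theory may fail far below such energies, as has been stressed for the speed of GWs \cite{drm}, and a theory with $M_{QG}\sim10^6\GeV$ would be expected to do so. Causality, however, ties the low-energy response of a medium to its high-energy response. This has been used to constrain response functions \cite{leon,cjss,clsz} and dispersion laws \cite{heller,cmm,ps}, and the use of analyticity to compute a stopping power goes back to Fermi \cite{fermi}.

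In this work we ask how little a cosmic ray can radiate when the graviton propagator is known only below a scale $\Lambda$, and is otherwise only required to be stable and causal. We show that the low-energy coefficients fix moments of the spectral density that enters the emission rate. This gives two lower bounds on the rate, (\ref{I}) and (\ref{II}) below, which hold for every such completion. Applied to the data, they give $M_{QG}>4\times10^{16}\GeV$ as soon as $\Lambda\geq10^6\GeV$.

\section{\textit{Classical description}}

We set $\hbar=c=1$ and write $g_{\mu\nu}=\eta_{\mu\nu}+\sqrt{32\pi G}\,h_{\mu\nu}$. As in \cite{mn,kt}, matter is described by the Lorentz invariant Standard Model, minimally coupled to $g_{\mu\nu}$. The vacuum is homogeneous, isotropic and parity even in the cosmic rest frame. The two transverse traceless polarizations, normalized by $\epsilon_{ij}\epsilon_{ij}=1$, then share one retarded propagator $D(\omega,k)$. In GR it equals $1/Q^2$, where
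\begin{equation}
Q^2=k^2-\omega^2 .
\end{equation}
We make three assumptions about $D$.

\begin{enumerate}
\item[(i)] \textit{Stability.} For real $k$ it has a spectral representation
\begin{equation}
D(\omega,k)=\int_0^\infty\frac{d\rho_k(s)}{s-\omega^2},\qquad d\rho_k\geq0,\qquad\int d\rho_k\leq C,
\label{kl}
\end{equation}
with some constant $C$. That is, there are no ghosts or growing modes, and the equal-time commutator of $h$ and $\dot h$ is bounded.

\item[(ii)] \textit{Causality.} The response $h_{xy}(t,z)$ to a pulse of stress $T_{xy}$ on the plane $z=0$ at $t=0$ vanishes for $|z|>t$. This source is conserved and this response is gauge invariant.

\item[(iii)] \textit{Effective description below $\Lambda$.} At each fixed $Q$ with $0<Q\leq\Lambda$, the function $1/D$ is analytic in $|\omega|<\Lambda$, and
\begin{equation}
\frac1D=Q^2-\delta\,\omega^2-\beta\,\omega^4+O(\omega^6),\qquad\beta=\frac1{M_{QG}^2}.
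\label{eft}
\end{equation}
\end{enumerate}

The low-frequency speed of GWs is $(1+\delta)^{-1/2}$. For $\delta=0$, the zero of (\ref{eft}) reproduces (\ref{mdr}) without the mass $m_g<10^{-22}$ eV, which is negligible in all that follows. Above $\Lambda$ the graviton may be absorbed, mix with other modes or return to the speed of light.

We first show that $\im(\omega D)>0$ in the whole domain $\im\omega>|\im k|$. This is a known property of passive systems \cite{vlad,clsz}, and it follows from (i) and (ii) in a few lines. Write
\begin{equation}
-i\omega D=\int_0^\infty dt\,e^{i\omega t}K(t,k),\qquad K(t,k)=\int\cos(\sqrt s\,t)\,d\rho_k(s).
\end{equation}
By (i), $|K|\leq C$ for real $k$. By (ii), the Fourier transform of $K$ in $k$ is supported in $[-t,t]$. The Paley--Wiener and Phragm\'en--Lindel\"of theorems then show that $K$ is entire in $k$, with $|K|\leq Ce^{t|\im k|}$. Hence $\omega D$ is analytic in the stated domain, and
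\begin{equation}
|\omega D|\leq\frac{C}{\im\omega-|\im k|}.
\label{growth}
\end{equation}
Take $k_0,a,b$ real with $a>|b|$. The function $y\mapsto K(t,k_0+by)e^{iaty}$ is analytic and bounded for $\im y\geq0$, so Poisson's formula gives its value at $y=i$. Multiplying by $e^{i\omega_0t}$ with $\im\omega_0>0$ and integrating over $t$, we get
\begin{equation}
(\omega D)(\omega_0+ia,\,k_0+ib)=\int_{-\infty}^{\infty}\frac{dy}{\pi(1+y^2)}\,(\omega D)(\omega_0+ay,\,k_0+by).
\end{equation}
The wave number on the right is real, so the integrand has a positive imaginary part by (\ref{kl}). Every point of the domain has the form shown on the left, which proves the claim.

We now hold $Q>0$ fixed, so that $k^2=\omega^2+Q^2$. For $\im\omega>0$,
\begin{equation}
2(\im k)^2=|\omega^2+Q^2|-\operatorname{Re}\omega^2-Q^2<|\omega|^2-\operatorname{Re}\omega^2=2(\im\omega)^2 .
\end{equation}
Since $K$ is even in $k$ and real for real $k^2$, the function $f(\omega)=\omega D$ is analytic in the upper half plane, has a positive imaginary part there, and is imaginary on the imaginary axis. The same holds for $-1/f$. By the Herglotz theorem \cite{blg}, any such function equals $\omega\,[c_0+\int_0^\infty d\lambda(s)/(s-\omega^2)]$, with $c_0\geq0$ and a positive measure $\lambda$. Applied to $f$ and to $-1/f$, this gives
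\begin{align}
D&=D_\infty+\int\frac{d\nu_Q(s)}{s-\omega^2},\label{Drep}\\
\frac1D&=Q^2-\omega^2\chi,\qquad\chi=\chi_\infty+\int_{\Lambda^2}^\infty\frac{d\sigma_Q(s)}{s-\omega^2},\label{chirep}
\end{align}
where $D_\infty$, $\chi_\infty$, $\nu_Q$ and $\sigma_Q$ are nonnegative. In (\ref{chirep}), assumption (iii) has fixed the weight at $s=0$ to be $Q^2$ and has removed the range $0<s<\Lambda^2$.

Comparison with (\ref{eft}) gives $\delta=\chi_\infty+\int d\sigma_Q/s$ and $\beta=\int d\sigma_Q/s^2$, and therefore
\begin{equation}
0\leq\beta\Lambda^2\leq\delta .
\label{pos}
\end{equation}
This is a positivity bound of the familiar kind \cite{cjss,heller,cmm,ps}. It shows that (\ref{mdr}) must be accompanied by a speed deficit $\delta>0$.

The emission rate will depend on $\nu_Q$. For $0\leq\omega^2<\Lambda^2$, Eq.~(\ref{chirep}) gives $\chi\leq\delta/(1-\omega^2/\Lambda^2)$. Thus $1/D$ is analytic and positive for all real $\omega^2$ below
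\begin{equation}
s_0=\left(\frac1{\Lambda^2}+\frac{\delta}{Q^2}\right)^{-1},
\end{equation}
and $\nu_Q$ is supported in $s\geq s_0$. Expanding (\ref{Drep}) at $\omega=0$ and comparing with (\ref{eft}), we obtain the sum rules
\begin{equation}
\int\frac{d\nu_Q}{s}\leq\frac1{Q^2},\qquad
\int\frac{d\nu_Q}{s^2}=\frac{\delta}{Q^4},\qquad
\int\frac{d\nu_Q}{s^3}=\frac{\beta}{Q^4}+\frac{\delta^2}{Q^6}.
\label{sum}
\end{equation}

Finally, by (\ref{growth}), $D$ has a single distributional boundary value at real $(\omega,k)$, whichever way it is approached inside the domain. At fixed $Q$ the approach has $\im k/\im\omega\to\omega/k<1$, and so it is of this type. Both $\rho$ and $\nu$ are the boundary value of $\im D/\pi$. Hence, with $k^2=s+Q^2$,
\begin{equation}
d\rho_k(s)\,dk^2=d\nu_Q(s)\,dQ^2\qquad(Q^2>0).
\label{same}
\end{equation}

\section{\textit{Quantum approach}}

In the quantum theory, $d\rho_k(s)$ is the weight with which $h$ creates states of momentum $k$ and energy $\omega=\sqrt s$. These states include the graviton and every excitation of the vacuum that mixes with it. Those with $Q^2>0$ can be emitted by a free particle. For a massless quark of energy $p$, the rate to first order in $G$ is
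\begin{equation}
\Gamma=\int\frac{d^3k}{(2\pi)^3}\int\frac{d\rho_k(s)}{2\omega}\,\frac{\overline{|\mathcal M|^2}}{4pp'}\,2\pi\,\delta_D(p-p'-\omega),
\label{golden}
\end{equation}
where $p'=|\mathbf p-\mathbf k|$ and $\delta_D$ is the Dirac function. States of other helicities are distinct final states and can only add to the rate.

The amplitude is $\mathcal M=\sqrt{8\pi G}\,\epsilon_{ij}p^j\,\bar u(p')\gamma^iu(p)$. Let $\mathbf p_\perp$ be the part of $\mathbf p$ transverse to $\mathbf k$. For transverse indices, the spin average of the product of two currents is $4p_\perp^ip_\perp^l+Q^2\delta^{il}$. The polarization sums are $\sum|\epsilon_{ij}p^ip^j|^2=p_\perp^4/2$ and $\sum|\epsilon_{ij}p^j|^2=p_\perp^2$. Therefore
\begin{equation}
\overline{|\mathcal M|^2}=16\pi G\left(p_\perp^4+\tfrac12Q^2p_\perp^2\right)\geq16\pi G\,p_\perp^4 .
\label{amp}
\end{equation}
This agrees with \cite{kt}. We keep only the last expression, which is the exact result for a scalar. Energy conservation fixes the emission angle through $k\cos\theta=\omega+Q^2/2p$, so that
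\begin{equation}
p_\perp^2=\frac{Q^2p}{k^2}\left(p-\omega-\frac{Q^2}{4p}\right).
\end{equation}
The angular integral in (\ref{golden}) turns $d^3k\,2\pi\delta_D/[(2\pi)^34pp']$ into $dk^2/(16\pi p^2)$.

For $Q\gg1\GeV$, emission by a nucleon of energy $E_N$ is a deep inelastic process. At leading order in QCD its rate $\Gamma_N$ is the sum over partons, as in \cite{ems,dk}. We retain only the valence quarks, of density $q(x,Q)$, and use (\ref{same}). With $(u)_+=\max(u,0)$, the result is
\begin{align}
\frac{d\Gamma_N}{dQ^2}&\geq\frac{GQ^4}{2}\int\frac{d\nu_Q(s)}{(s+Q^2)^2}\,\frac{F(\sqrt s)}{\sqrt s},\label{rate}\\
F(\omega)&=\int_0^1dx\,q(x,Q)\left(xE_N-\omega-\frac{Q^2}{4xE_N}\right)_+^2 .\label{F}
\end{align}
Recoil is included exactly, and the emission angle need not be small. On the support of $\nu_Q$ we have
\begin{equation}
\frac{s^2}{(s+Q^2)^2}\geq\frac{s_0^2}{(s_0+Q^2)^2}=\left(1+\delta+\frac{Q^2}{\Lambda^2}\right)^{-2}\equiv R .
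\label{R}
\end{equation}
The unknown measure can now be eliminated from (\ref{rate}) in two ways.

By the first two sum rules, $d\mu=Q^4d\nu_Q/(\delta s^2)$ is a probability measure whose mean is at most $Q^2/\delta$. By (\ref{R}), the right side of (\ref{rate}) is at least $\frac12GR\delta\int d\mu\,F(\sqrt s)/\sqrt s$. For any constant $P$, the functions $(P-\sqrt s)_+$ and $1/\sqrt s$ are nonnegative, nonincreasing and convex in $s$. Products and positive sums preserve these three properties taken together, so $F(\sqrt s)/\sqrt s$ has them too. Jensen's inequality then gives, for all $Q\leq\Lambda$ in the deep inelastic range,
\begin{equation}
\boxed{\;\frac{d\Gamma_N}{dQ^2}\geq\frac{GR\,\delta^{3/2}}{2Q}\,F\!\left(\frac{Q}{\sqrt\delta}\right).\;}
\label{I}
\end{equation}
For a point particle with $R\simeq1$, putting $\omega=Q/\sqrt\delta$ turns this into $d\Gamma\geq G\delta^2(p-\omega)^2d\omega$. The right side is the rate found by Moore and Nelson for a constant speed \cite{mn}. Thus no causal change of the graviton at high frequency can reduce their rate, provided that $\Lambda\gg p\sqrt\delta$. The much stronger condition $\Lambda\gtrsim p$ is not needed.

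The third sum rule brings in $M_{QG}$. For any energy $W>\sqrt{s_0}$, the second sum rule gives $\int_{s>W^2}d\nu_Q/s^3\leq\delta/(Q^4W^2)$, and so
\begin{equation}
\int_{s\leq W^2}\frac{d\nu_Q}{s^3}\geq\frac1{Q^4}\left(\beta-\frac{\delta}{W^2}\right).
\end{equation}
By (\ref{R}), the integrand of (\ref{rate}) is at least $R\sqrt s\,F(\sqrt s)\,d\nu_Q/s^3$. Keeping only $s\leq W^2$, we arrive at
\begin{equation}
\boxed{\;\frac{d\Gamma_N}{dQ^2}\geq\frac{GR}{2}\left(\frac1{M_{QG}^2}-\frac{\delta}{W^2}\right)\min_{\sqrt{s_0}\leq\omega\leq W}\omega F(\omega).\;}
\label{II}
\end{equation}
This is of first order in $1/M_{QG}^2$. By contrast, the Cherenkov rate computed from (\ref{mdr}) alone, for a point scalar,
\begin{equation}
d\Gamma=\frac{G\,\omega^4(p-\omega)^2}{M_{QG}^4}\,d\omega ,
\label{old}
\end{equation}
is of second order. The reason for the difference is that dispersion is produced by modes of the medium. If these lie below $W$, the cosmic ray excites them directly, as a charge ionizes a gas. If they lie above $W$, they slow down low-frequency GWs, with $\delta\geq W^2/M_{QG}^2$.

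A simple example shows both regimes. Couple each polarization to a field $\phi$ with the Lagrangian $\frac12(\dot\phi^2-\Omega^2\phi^2)+\sqrt\delta\,\Omega\,\phi\dot h$. This linear system has positive energy and characteristic speeds $0$ and $1$. It satisfies (i)--(iii) with
\begin{equation}
\chi=\frac{\delta\,\Omega^2}{\Omega^2-\omega^2},\qquad\Lambda=\Omega,\qquad\beta=\frac{\delta}{\Omega^2},
\end{equation}
and $\nu_Q$ is concentrated at $s_0$. For a point scalar, (\ref{II}) approaches an equality when $\Omega\ll W\ll p$ and $Q\gg\Omega\sqrt\delta$. When $\Omega\gg p$ the oscillator cannot be excited and the first-order emission is absent, so the term $\delta/W^2$ cannot be dropped.

Both inequalities were derived at fixed $Q$, so they remain true if $\delta$ and $\beta$ depend on $Q$. In particular, writing $k^4$ or $\omega^2k^2$ for $\omega^4$ in (\ref{eft}) shifts $\delta$ by at most $2\beta\Lambda^2$ and changes the static term by a fraction of at most $\beta\Lambda^2$. Neither change affects the main bound below.

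\section{\textit{GW170817, cosmic rays and results}}

GW170817 and GRB 170817A show that low-frequency GWs are slower than light by a fraction of at most $3\times10^{-15}$, if the burst was emitted within $10$ s of the merger \cite{gw17}. For the cosmic ray we take the Fly's Eye event \cite{bird}, with the same distance and composition as in \cite{kt}. These inputs are collected in Table 1.

\begin{center}
\begin{tabular}{|l|l|}
\hline
speed deficit from GW170817 & $\delta\leq6\times10^{-15}$\\ \hline
cosmic-ray energy & $E=3.2\times10^{11}\GeV$\\ \hline
mass number at the source & at most $56$\\ \hline
least energy per nucleon & $E_N=E/56=5.71\times10^9\GeV$\\ \hline
path length & $L=10$ Mpc, so $GL=10.5\GeV^{-3}$\\ \hline
\end{tabular}

\bigskip
Table 1: Summary of the data.
\end{center}

We count only emissions with $Q\geq10\GeV$. Such an emission breaks up the nucleon, as noted in \cite{mn}, and removes it from the nucleus. If the primary arrives with $A$ nucleons, each of them had an energy of at least $E/A$ along the path, and none of them radiated. The right side of (\ref{rate}) grows at least as the square of the nucleon energy. If $\Gamma_N$ now denotes its integral at energy $E_N$, a given set of $A$ nucleons therefore survives with probability at most
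\begin{equation}
\exp\left[-A(56/A)^2\,\Gamma_NL\right]\leq\exp(-56\,\Gamma_NL).
\end{equation}
There are at most $2^{56}$ such sets. For $\Gamma_NL\geq1$ the total probability is below $(2/e)^{56}<4\times10^{-8}$. Nor can the event plausibly be a nucleon from the debris, since at energy $E$ or more it would be broken up over $56^2$ times along the path. We therefore impose
\begin{equation}
\Gamma_NL\leq1 .
\label{surv}
\end{equation}

It remains to bound $F$ from below. We use the Les Houches benchmark valence density \cite{lh},
\begin{equation}
u_v+d_v=5.1072\,x^{-0.2}(1-x)^3+3.06432\,x^{-0.2}(1-x)^4,
\label{pdf}
\end{equation}
given at $Q^2=2\GeV^2$ with $\alpha_s=0.35$. By isospin it applies to both protons and neutrons. We take $q$ to be one half of it, as an allowance for nuclear effects, fit uncertainties and higher orders. We shall see that the result depends little on this allowance.

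The leading-order valence evolution \cite{ap} has a positive kernel and conserves the number of quarks. It therefore multiplies each $x$ by an independent random factor $Z\leq1$, whose moments are
\begin{equation}
\langle Z^n\rangle=e^{-\tau g_n},\qquad g_n=4\sum_{j=1}^{n+1}\frac1j-3-\frac{2}{(n+1)(n+2)},
\end{equation}
with $\tau=(3\pi)^{-1}\int\alpha_s\,d\ln Q^2$. At one loop, $1/\alpha_s=2.86,\ 4.39,\ 8.86,\ 18.5$ at $Q=\sqrt2,\ 4.5,\ 175,\ 10^6\GeV$. For $Q\leq10^6\GeV$ this gives
\begin{equation}
\tau\leq\frac4{25}\ln\frac{4.39}{2.86}+\frac4{23}\ln\frac{8.86}{4.39}+\frac4{21}\ln\frac{18.5}{8.86}<\frac13 .
\end{equation}
Write $m_n=\int x^nq\,dx$. The moments $n=1,2,3,7$ of (\ref{pdf}) are Beta integrals, equal to $0.471$, $0.140$, $0.0557$ and $0.00508$. With $g_2=25/6$ we find, for $Q\leq10^6\GeV$,
\begin{equation}
m_1\leq0.236,\qquad m_2\geq0.0174 .
\label{mom}
\end{equation}
We also need the number of hard quarks. Since $x^{-0.2}\geq1$, the density (\ref{pdf}) contains at least $0.0118$ quarks with $x>0.7$. Since $g_{70}=16.39$, the probability that $Z>0.9$ is at least $\langle Z^{70}\rangle-0.9^{70}>3.6\times10^{-3}$. Hence
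\begin{equation}
\int_{0.63}^1q\,dx\geq2.1\times10^{-5}.
\label{tail}
\end{equation}

Now let $10^2\GeV\leq\Lambda\leq10^6\GeV$, keep only $\Lambda/10\leq Q\leq\Lambda$, and choose $W=0.57E_N$. In this range $\sqrt{s_0}$ equals $\Lambda$ to one part in $10^{12}$, and $\int R\,dQ^2=0.49\Lambda^2$. Put $w=\omega/E_N$. The last term in the bracket of (\ref{F}) shifts $w$ by less than $5\times10^{-5}$, which the rounding below absorbs.

For $w\leq0.01$ we use $(x-w)_+^2\geq x^2-2wx$ and (\ref{mom}), which give $F\geq0.012E_N^2$. For $0.01\leq w\leq0.57$, Eq.~(\ref{tail}) gives
\begin{equation}
\omega F\geq2.1\times10^{-5}\,E_N^3\,w(0.63-w)^2\geq E_N^2\times240\GeV,
\end{equation}
the minimum being at $w=0.57$. Integrating (\ref{II}) over $Q^2$, we obtain
\begin{equation}
\Gamma_N\geq0.24\,GE_N^2\Lambda^2B\left(\frac1{M_{QG}^2}-\frac{\delta}{W^2}\right),\qquad B=\min(0.012\Lambda,\ 240\GeV).
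\end{equation}
With (\ref{surv}) and Table 1 this becomes
\begin{equation}
\frac1{M_{QG}^2}\leq\frac{\delta}{W^2}+\frac1{0.24\,GLE_N^2\Lambda^2B}
\leq\frac{5.7\times10^{-34}}{\mathrm{GeV}^{2}}+\frac{1.22\times10^{-20}\GeV}{\Lambda^2B}.
\label{main}
\end{equation}

Table 2 compares (\ref{main}) with what the known methods give at the same cutoff. The Cherenkov column uses (\ref{old}) for $\omega<\Lambda$ only. To favour that method, we treat the whole nucleus as a point particle and every emission as fatal, which gives $M_{QG}^4>GLE^2\Lambda^5/5$. The positivity column combines (\ref{pos}) with GW170817.

\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
$\Lambda$ & Cherenkov below $\Lambda$ & positivity (\ref{pos}) & this work (\ref{main})\\ \hline
$10^2$ & $2\times10^{8}$ & $1.3\times10^{9}$ & $9.9\times10^{11}$\\ \hline
$10^4$ & $7\times10^{10}$ & $1.3\times10^{11}$ & $9.9\times10^{14}$\\ \hline
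$10^5$ & $1\times10^{12}$ & $1.3\times10^{12}$ & $1.3\times10^{16}$\\ \hline
$10^6$ & $2\times10^{13}$ & $1.3\times10^{13}$ & $4.0\times10^{16}$\\ \hline
\end{tabular}

\bigskip
Table 2: Lower bounds on $M_{QG}$. All entries are in GeV.
\end{center}

If assumption (iii) holds for some $\Lambda$, it holds for every smaller one. Our main result is therefore
\begin{equation}
\boxed{\;M_{QG}>4\times10^{16}\GeV\qquad\text{for every }\Lambda\geq10^6\GeV.\;}
\label{result}
\end{equation}
The allowed coefficient $1/M_{QG}^2$ is about ninety times smaller than in \cite{kt}. At $\Lambda=10^6\GeV$ the first term of (\ref{main}) dominates, and it contains neither $L$ nor the normalization of $q$. Dividing either of these by a further factor of ten still leaves $M_{QG}>3\times10^{16}\GeV$. So does replacing the Fly's Eye event by the $2.44\times10^{11}\GeV$ event of the Telescope Array \cite{ta}.

GW170817 can also be dispensed with, because (\ref{I}) bounds $\delta$ from the cosmic ray itself. Put $w_0=10\GeV/(E_N\sqrt\delta)$. Integrating (\ref{I}) over $10\GeV\leq Q\leq E_N\sqrt\delta$ and using $(x-w_0)_+^3\geq x^3-3w_0x^2$, we get
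\begin{equation}
\Gamma_N\geq\tfrac13GR_{\min}\,\delta^2E_N^3\,(m_3-3w_0m_2),
\end{equation}
where $R_{\min}$ is the least value of $R$ in this range. Evolution only lowers $F$, so for $Q\leq4$ TeV we may evaluate the moments at $\tau=0.255$. There $m_2=0.0242$, $m_3=7.3\times10^{-3}$ and $m_7=3.4\times10^{-4}$. For $\delta=1.6\times10^{-14}$ and $\Lambda\geq10$ TeV we have $Q<730\GeV$, $w_0=0.014$ and $R_{\min}\simeq0.99$, and hence $\Gamma_NL>1$. The right side of (\ref{I}) increases with $\delta$ for $\delta\leq1$, so larger values are excluded too. Inserting $\delta<1.6\times10^{-14}$ in the first inequality of (\ref{main}) gives $M_{QG}>2.5\times10^{16}\GeV$ for $\Lambda\geq10^6\GeV$.

Lighter primaries give more. Suppose that the event was a proton, and apply the customary criterion (\ref{surv}) with $E_N=E$. At $\Lambda=10^6\GeV$ the same steps give $\delta<3.9\times10^{-17}$, $B=1.2\times10^4\GeV$ and $M_{QG}>2.5\times10^{19}\GeV$. This exceeds the Planck mass, but it depends on a composition that is not established.

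We close with two comparisons on equal terms. First, one may drop causality and extrapolate (\ref{mdr}) to all parton energies, as in \cite{kt}. Then (\ref{old}) gives $\Gamma_N\geq Gm_7E_N^7/(105M_{QG}^4)$, and so $M_{QG}>9\times10^{15}\GeV$. Of our gain over \cite{kt}, a factor of about two thus comes from the treatment of the nucleus. The rest, together with the lower cutoff, comes from (\ref{II}).

Second, Ref.~\cite{ky} takes a point particle with $p=10^{11}\GeV$ and $L=1$ Mpc, and requires its radiated power to be below $p/L$. The proofs of (\ref{I}) and (\ref{II}) apply to the power with an extra factor $\omega$, since $F(\sqrt s)$ is itself convex and nonincreasing. For $\Lambda=10^8\GeV$ and $W=0.99p$ they give
\begin{equation}
\delta\leq\left(\frac{12}{GLp^3}\right)^{1/2}=1.1\times10^{-16},\qquad
\frac1{M_{QG}^2}\leq\frac{\delta}{W^2}+\frac1{0.24\,GLp\Lambda^4}.
\end{equation}
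In that idealization we thus find $M_{QG}>9\times10^{18}\GeV$, in place of $5\times10^{18}\GeV$, with a cutoff a thousand times lower.

\section{\textit{Concluding remarks}}

In this work, the quantum vacuum has been treated as a stable and causal medium for GWs whose response is known only below a scale $\Lambda$. The sum rules (\ref{sum}) led to two lower bounds on the emission rate of a cosmic ray. The first, (\ref{I}), shows that the Cherenkov limit on the speed of gravity needs a cutoff of only about $10$ TeV. The second, (\ref{II}), is of first order in the dispersive coefficient. At equal cutoff it improves on the known methods by about three to four orders of magnitude in $M_{QG}$ (Table 2), and it gives $M_{QG}>4\times10^{16}\GeV$ for $\Lambda\geq10^6\GeV$. The value $M_{QG}\sim10^6\GeV$ of \cite{enn}, with an effective description valid up to that scale, is excluded by ten orders of magnitude. Indeed, (\ref{pos}) and GW170817 require $M_{QG}>10^7\Lambda$, so in a causal vacuum $M_{QG}$ cannot itself be the scale at which the continuum description ends.

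The rates hold to first order in $G$, and the numerical values use the parton model at leading order together with the astrophysical inputs of Table 1. A vacuum that carries signals faster than light violates assumption (ii). For such a vacuum only the bound $9\times10^{15}\GeV$ is available, and it requires the usual extrapolation. Since (\ref{result}) grows at least about linearly with the energy per nucleon, the most direct way to improve it is to identify a light primary among the most energetic cosmic rays.

\end{document}
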